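\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}
\title[Invariant Einstein and K\"ahler metrics]{Invariant Einstein and K\"ahler Metrics on Collapsed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper answers a question of Cheeger, Fukaya and Gromov: can a K\"ahler or Einstein metric of bounded sectional curvature be approximated by a metric of the same kind that is invariant under the nilpotent Killing structure? We prove that the answer is yes for pure structures, and in particular under a diameter bound. In fact, up to a diffeomorphism, the structure preserves the given Einstein metric, respectively the given complex structure. Without purity the answer is no in both categories, as we show using K\"ahler--Einstein metrics on degenerating sextic surfaces. As an application, simply connected Ricci-flat manifolds cannot collapse with bounded curvature and diameter.
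\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}
Let $(M^n,g)$ be complete with $|\sec|\le1$. Building on \cite{Gr,CG,Fu}, Cheeger, Fukaya and Gromov \cite{CFG} showed that the collapsed directions of $g$ are directions of approximate symmetry. For each $\delta>0$ they construct a metric $\bar g$, $\delta$-close to $g$ in $C^1$, and a sheaf $\nn$ of nilpotent Lie algebras of $\bar g$-Killing fields, called a \emph{nilpotent Killing structure}.

Two properties tie $\nn$ to the geometry (see section 1.1). The metric $\bar g$ is \emph{$(\rho,k)$-round}, with $\rho,k$ depending on $n$ and $\delta$; this says that $\nn$ accounts for all the collapse. The structure, which is built on the orthonormal frame bundle, has orbits of diameter at most $\delta$ there; we call such a structure \emph{$\delta$-fine}. The structure is \emph{pure} if the sheaf is locally constant. It can be chosen pure when the diameter is bounded.

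The following is posed as an open problem in \cite[\S1]{CFG}; see also \cite{HRW}.

\medskip
\noindent\textbf{Question.} \emph{If $g$ is K\"ahler, Einstein, etc., can $\bar g$ be chosen in the same category?}
\medskip

The metric $\bar g$ is obtained by smoothing and averaging. Curvature inequalities survive this up to a small error \cite{Ro96}, but nonlinear equations need not. Nor can one simply correct $\bar g$ by the implicit function theorem, since deformations of Einstein metrics and of complex structures may be obstructed.

The closest earlier result is due to Huang, Rong and Wang \cite{HRW}. They proved that a Calabi--Yau manifold which is sufficiently collapsed with bounded curvature and diameter carries a Ricci-flat K\"ahler metric with a compatible pure structure. Sun and Zhang \cite{SZ} perturbed collapsing hyperk\"ahler $4$-manifolds to invariant ones locally, over the regular region. Recently Viaclovsky and Wang \cite{VW} studied invariant metrics for collapsing sequences of constant scalar curvature. To our knowledge, the question has remained open for general Einstein metrics and for general K\"ahler metrics, even under a diameter bound.

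\subsection{Main results}
Under a diameter bound, an Einstein metric needs no perturbation at all.

\begin{theorem}\label{thm-E}
Given $n$ and $D,\delta>0$, there are $\rho,k,v>0$ with the following property. Let $(M^n,g)$ be a closed Einstein manifold with $|\sec|\le1$ and $\diam\le D$. Then $g$ itself is $(\rho,k)$-round for a $\delta$-fine pure nilpotent Killing structure. This structure preserves every parallel tensor, and it has positive rank if $\vol(M)\le v$.

The same holds for K\"ahler metrics of constant scalar curvature.
\end{theorem}

A general K\"ahler metric has no Killing fields, so it must be perturbed. Its complex structure and K\"ahler class can be kept.

\begin{theorem}\label{thm-K}
Given $n$ and $D,\delta>0$, there are $\rho,k,v>0$ with the following property. Let $(M^n,g,J)$ be a closed K\"ahler manifold with $|\sec|\le1$ and $\diam\le D$. Then the K\"ahler class of $g$ on $(M,J)$ contains a metric that is $\delta$-close to $g$ in $C^1$ and $(\rho,k)$-round for a $\delta$-fine pure nilpotent Killing structure. This structure consists of real holomorphic vector fields, and it has positive rank if $\vol(M)\le v$.
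\end{theorem}

In both theorems the structure is the image of that of \cite{CFG} under a diffeomorphism close to the identity. The diameter bound serves only to make it pure. The underlying result, Theorem \ref{thm-tech}, applies to pure structures on complete manifolds.

\begin{corollary}\label{cor}
Let $(M^n,g)$ be a closed simply connected Einstein manifold with $|\sec|\le1$ and $\diam\le D$. If $\Ric\le0$, or more generally if the isometry group is finite, then the injectivity radius is at least $i(n,D)>0$. Hence these manifolds have finitely many diffeomorphism types.
\end{corollary}

For Ricci curvature bounded above by a negative constant, noncollapsing is due to Rong \cite{Ro98}. In the Ricci-flat case the exact equation matters: a simply connected circle bundle over a K3 surface collapses with bounded curvature and diameter and with $\Ric\to0$.

In the generality in which it was asked, the question has a negative answer in both categories.

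\begin{theorem}\label{thm-no}
There are $\delta_0>0$ and K\"ahler--Einstein metrics $g_t$ with $|\sec|\le1$ on smooth sextic surfaces $M_t\subset\mathbb{CP}^3$, $0<t\ll1$, with the following property. Fix any $\rho,k$, and let $t$ be sufficiently small. If $g'$ is $\delta_0$-close to $g_t$ in $C^1$ and is $(\rho,k)$-round for a $\delta_0$-fine nilpotent Killing structure, then $g'$ is not Einstein, and $g'$ is not K\"ahler for any complex structure.
\end{theorem}

\begin{remark}
Fineness, which holds for the structures constructed in \cite{CFG}, is used in the K\"ahler half of Theorem \ref{thm-no} but not in the Einstein half. The manifolds $M_t$ have a noncollapsed part, as is allowed in \cite{CFG}. We do not decide whether there are also counterexamples that are collapsed at every point.
\end{remark}

\begin{remark}
Our argument has some resemblance to the work of Jiang and Xu \cite{JX} on the stability of pure structures. There, on a local cover, the actions associated with two collapsed metrics extend the same deck group. This group becomes dense in the orbits, so the actions agree in the limit, and averaging over the orbits then gives an exact conjugacy \cite[\S6]{JX}.

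Here we compare a tensor and its orbit average. Both are preserved by the same dense deck group, so their difference is small compared with \emph{its own} derivative. After a suitable diffeomorphism the difference also satisfies an elliptic equation, which gives the opposite inequality. Hence it vanishes. No equation for the invariant part has to be solved, so obstructions play no role.

The gauge is modeled on DeTurck's \cite{DT}. Spectral gaps for non-invariant modes are familiar from Lott's work on differential forms \cite{Lo} and from gluing constructions such as \cite{BM}.
\end{remark}

Section 1 collects definitions and standard estimates. In section 2 we state the technical theorem and outline its proof, which occupies sections 3 to 5. The sextic surfaces are treated in section 6.

\section{Notations and Preliminaries}

All manifolds are connected.

\subsection{Nilpotent Killing structures}
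We recall what is needed from \cite{CFG}. Let $\nn$ be a nilpotent Killing structure for a complete metric $\bar g$. Each $p\in M$ has an invariant neighborhood $U$ with a normal cover $\tilde U$, on which the stalk $\nn_p$ integrates to an isometric action of a connected nilpotent Lie group $N$. Together with the deck group, $N$ generates a Lie group $H$ with identity component $N$ and finitely many components.

The metric is \emph{$(\rho,k)$-round} if these data can be chosen so that $U\supset B_\rho(p)$, the injectivity radius of $\tilde U$ at the points over $p$ exceeds $\rho$, and $\#H/N\le k$. The structure has \emph{positive rank} if no orbit is a point. A tensor is \emph{invariant} if its Lie derivative along every local section of $\nn$ vanishes.

Let $FM$ be the orthonormal frame bundle of $\bar g$, with its canonical metric. Sections of $\nn$ lift to Killing fields on $FM$. We call $\nn$ \emph{$\delta$-fine} if the orbits of the lifted sheaf are compact submanifolds of diameter at most $\delta$ in $FM$.

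The next theorem combines Fukaya's theorem that limits of frame bundles are manifolds \cite{Fu} with the equivariant fibration and averaging theorems of \cite[\S\S2--4]{CFG}.

\begin{theorem}[\cite{Fu,CFG}]\label{thm-CFG}
Given $n$, $D,\delta>0$ and a sequence $(A_j)$, there are $\rho,k,v>0$ with the following property. Let $(M^n,g)$ be closed, with $\diam\le D$ and $|\nabla^j\Rm|\le A_j$ for all $j\ge0$. Then there is a metric $\bar g$, $\delta$-close to $g$ in $C^{12}$, that is $(\rho,k)$-round for a $\delta$-fine pure nilpotent Killing structure. The structure may be trivial, but it has positive rank if $\vol(M)\le v$.
\end{theorem}

\subsection{H\"older norms}
In sections 1 to 5, norms, $\nabla$ and $\Delta=\tr\nabla^2$ refer to a complete metric $\bar g$ with
\begin{equation}\label{eq-reg}
|\nabla^j\Rm|\le A\quad(j\le10),\qquad \sup|\nabla^j\Rm|<\infty\quad(j>10).
\end{equation}
The letter $C$ denotes constants depending only on $n$, $A$ and the type of the tensors involved.

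We view a tensor $T$ as an $O(n)$-equivariant vector-valued function on $FM$. For a unit vector $\xi\in\mathbb R^n$, let $\Psi^\xi_s$ be the flow on $FM$ that transports a frame $e$ in parallel along the geodesic with initial velocity $e\xi$. Differentiation along these flows is covariant differentiation. Fix $\alpha=\frac12$ and put
\[
\|T\|_m=\sum_{j\le m}\sup|\nabla^jT|,\qquad
[T]_\alpha=\sup_{\xi,\ 0<s\le1}s^{-\alpha}\sup|T\circ\Psi_s^\xi-T|,
\]
and $\|T\|_{m,\alpha}=\|T\|_m+[\nabla^mT]_\alpha$.

After pulling back by exponential maps to balls of a definite radius, these norms are equivalent to the usual ones. So Schauder estimates hold regardless of the injectivity radius. We use them in two forms. First,
\begin{equation}\label{eq-res}
1-\Delta:C^{m+2,\alpha}\to C^{m,\alpha}\ \text{ has an inverse of norm at most }C\qquad(m=0,1).
\end{equation}
Here existence follows by solving Dirichlet problems on an exhaustion, and uniqueness follows from the Omori--Yau maximum principle. Second, for vector fields and every $m$,
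\begin{equation}\label{eq-tame}
\|V\|_{m+2,\alpha}\le C\|\Delta V\|_{m,\alpha}+C_m\|V\|_{m+1,\alpha},
\end{equation}
where $C_m$ may depend on $m$ and $\bar g$, but $C$ does not depend on $m$. To see this, apply the local estimate to $\nabla^mV$. The Schauder constant of a scalar operator acting on vector-valued functions is independent of the number of components. Connection terms and commutators have lower order and are absorbed by interpolation.

\section{Outline of the Proof of Theorems \ref{thm-E} and \ref{thm-K}}

Einstein metrics, and K\"ahler metrics of constant scalar curvature, have Ricci tensor in the kernel of the Lichnerowicz Laplacian. In the second case this says that the Ricci form is harmonic. So both satisfy an equation
\begin{equation}\label{eq-crit}
\Delta_g\Ric(g)=\Rm(g)*\Ric(g),
\end{equation}
where $*$ is a fixed linear combination of contractions. Metrics with harmonic curvature, and Bach-flat metrics of constant scalar curvature in dimension four, also satisfy equations of this form \cite{TV}. Constants may depend on the choice of $*$.

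Both theorems follow from the next one.

\begin{theorem}\label{thm-tech}
Given $n$ and $A$, there is $\delta_1>0$ with the following property. Let $\bar g$ be a complete metric on $M^n$ satisfying \eqref{eq-reg}, and let $\nn$ be a $\delta$-fine pure nilpotent Killing structure for $\bar g$, where $\delta\le\delta_1$. Let $g$ be a metric with $\|g-\bar g\|_{10}\le\delta$ and $\|g\|_m<\infty$ for all $m$.
\begin{enumerate}
\item If $g$ satisfies \eqref{eq-crit}, then there is a diffeomorphism $\Phi$ such that $\Phi^*g$ and all its parallel tensors are invariant.
\item If $(g,J,\omega)$ is K\"ahler, then there is a diffeomorphism $\Phi$ such that $\Phi^*J$ is invariant. There is also an invariant metric $g_1$ with $\|g_1-\bar g\|_{2,\alpha}\le C\delta$ that is K\"ahler for $\Phi^*J$, and whose K\"ahler form is cohomologous to $\Phi^*\omega$.
\end{enumerate}
In both cases $\Phi$ is smooth and $\|\Phi^*g-\bar g\|_{2,\alpha}\le C\delta$.
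\end{theorem}

The proof has three steps.

Step 1. Construct a projection $\Pi$ onto the invariant tensors that commutes with $\nabla$. On its kernel, lower order terms are small and $\Delta$ is invertible. See Proposition \ref{prop-gap}.

Step 2. Construct $\Phi$ so that the non-invariant part of $\Phi^*g$, or of $\Phi^*J$, satisfies a divergence condition. See Proposition \ref{prop-gauge}.

Step 3. Use \eqref{eq-crit}, or the integrability of $J$, to show that this part is zero. See Propositions \ref{prop-g} and \ref{prop-J}.

Until the end of the proof we keep the hypotheses of Theorem \ref{thm-tech}, and we take $\delta$ small in terms of $n$ and $A$.

\section{The Average $\Pi$ along Orbits}

Each orbit $O\subset FM$ carries its normalized Riemannian measure $\mu_O$. Since the lifted sheaf acts locally transitively and isometrically on $O$, this is the only smooth probability measure on $O$ that it preserves. For a tensor $T$ put
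\[
(\Pi T)(e)=\int_{O_e}T\,d\mu_{O_e},\qquad T^\perp=T-\Pi T,
\]
where $O_e$ is the orbit through $e$.

\begin{lemma}\label{lem-Pi}
The operator $\Pi$ is a projection onto the invariant tensors, of norm at most $1$ in each $C^m$ and $C^{m,\alpha}$. It commutes with $\nabla$, with contractions, and with multiplication by invariant tensors.
\end{lemma}

\begin{proof}
Lifted Killing fields commute with the action of $O(n)$ and with the generators of the flows $\Psi_s^\xi$. Since $\nn$ is locally constant, its sections can be continued along any path. Hence these flows and the elements of $O(n)$ map the lifted sheaf to itself. This is the only place where purity is used.

It follows that these maps take orbits to orbits and preserve the measures $\mu_O$. So $\Pi$ commutes with composition by them. As their generators span $T(FM)$, the function $\Pi T$ is a tensor as regular as $T$. We also get $\nabla\Pi=\Pi\nabla$ and the norm bounds. The remaining assertions hold because a tensor is invariant exactly when it is constant on each orbit in $FM$.
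\end{proof}

Write $C^{m,\alpha}_\perp$ for the kernel of $\Pi$ in $C^{m,\alpha}$. Let $m\in\{0,1\}$. We call a linear operator $ET=a_2*\nabla^2T+a_1*\nabla T+a_0*T$ \emph{negligible} in $C^{m,\alpha}$ if
\[
\|a_2\|_{m,\alpha}\le C\delta,\qquad \|a_1\|_{m,\alpha}+\|a_0\|_{m,\alpha}\le C.
\]
The coefficients need not be invariant.

\begin{proposition}\label{prop-gap}
Let $m\in\{0,1\}$.
\begin{enumerate}
\item If $E$ is negligible and $T\in C_\perp^{m+2,\alpha}$, then $\|ET\|_{m,\alpha}\le C\sqrt\delta\,\|T\|_{m+2,\alpha}$.
\item The operator $\Delta:C_\perp^{m+2,\alpha}\to C_\perp^{m,\alpha}$ has an inverse of norm at most $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\Pi T=0$. As a function on $FM$, $T$ has Lipschitz constant at most $C\|T\|_1$. It has mean zero on each orbit, and orbits have diameter at most $\delta$. Therefore
\begin{equation}\label{eq-poin}
\|T\|_0\le C\delta\|T\|_1.
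\end{equation}
Moreover $[T]_\alpha\le(2\|T\|_0\|\nabla T\|_0)^{1/2}\le C\sqrt\delta\,\|T\|_1$. By Lemma \ref{lem-Pi} the same applies to the derivatives of $T$, so
\[
\|T\|_{m+1,\alpha}\le C\sqrt\delta\,\|T\|_{m+2,\alpha}.
\]
This gives (1).

The isomorphism \eqref{eq-res} commutes with $\Pi$, so it restricts to an isomorphism between the kernels. There it differs from $-\Delta$ by the inclusion, which has norm at most $C\sqrt\delta$. This gives (2).
\end{proof}

\section{The Diffeomorphism $\Phi$}

We treat the two cases of Theorem \ref{thm-tech} together, identifying vectors and $1$-forms by $\bar g$.

In case (1) let $T=g$, and for symmetric $2$-tensors $h$ put
\[
Bh=\dv h-\tfrac12\,d\tr h.
\]
Then $B(\mathcal L_V\bar g)=\Delta V+\Ric(V)$.

In case (2) let $T=J$. Since $J$ is parallel and skew for $g$, both $\nabla J$ and the $\bar g$-symmetric part of $J$ are $O(\delta)$ in $C^9$. By \eqref{eq-poin} and Lemma \ref{lem-Pi}, so is $J^\perp$. In particular $\Pi J$ is invertible. For endomorphisms $K$ put
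\[
BK=-(\Pi J)\dv K,\qquad \dv K=\sum_i(\nabla_{e_i}K)e_i.
\]
We have $(\mathcal L_VJ)W=J\nabla_WV-\nabla_{JW}V+(\nabla_VJ)W$. So the second order part of $\dv(\mathcal L_VJ)$ is
\[
J\Delta V-\sum_i\nabla^2_{e_i,Je_i}V.
\]
In the last sum, the skew part of $J$ contributes a curvature term and the symmetric part contributes $O(\delta)*\nabla^2V$.

Thus in both cases $B$ commutes with $\Pi$, and
\begin{equation}\label{eq-lin}
\|BT\|_{1,\alpha}\le C\delta,\qquad B(\mathcal L_VT)=\Delta V+EV,
\end{equation}
with $E$ negligible in $C^{1,\alpha}$.

\begin{proposition}\label{prop-gauge}
There is a smooth vector field $V$ with $\Pi V=0$ and $\|V\|_{3,\alpha}\le C\delta$ such that $\Phi(x)=\exp_xV(x)$ is a diffeomorphism and
\[
B\big((\Phi^*T)^\perp\big)=0.
\]
\end{proposition}

\begin{proof}
Put $\Phi_V(x)=\exp_xV(x)$. If $\|V\|_1$ is small, then $d\Phi_V$ is close to a parallel transport. By completeness $\Phi_V$ is a covering map. It is homotopic to the identity, so it is a diffeomorphism.

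The value of $\Phi_V^*T$ at $x$ is a smooth function of $x$, $V(x)$ and $\nabla V(x)$. By the Jacobi equation and our hypotheses, all derivatives of this function are bounded, and those of order at most five are bounded by $C$. Hence $\Phi_V^*T=T+\mathcal L_VT+R(V)$, where $R(0)=0$ and, for $V,W$ small in $C^{3,\alpha}$,
\begin{equation}\label{eq-quad}
\|R(V)-R(W)\|_{2,\alpha}\le C\big(\|V\|_{3,\alpha}+\|W\|_{3,\alpha}\big)\|V-W\|_{3,\alpha}.
\end{equation}

Put $Q(V)=\Delta V-B(\Phi_V^*T)=-BT-EV-BR(V)$. For $V\in C^{3,\alpha}_\perp$ the required equation is
\[
V=\Delta^{-1}\big(Q(V)^\perp\big).
\]
By \eqref{eq-lin}, \eqref{eq-quad} and Proposition \ref{prop-gap}, the right side has norm at most $C\delta$ at $V=0$. Its Lipschitz constant on the ball of radius $r$ is at most $C(\sqrt\delta+r)$. So it is a contraction of a ball whose radius is a fixed multiple of $\delta$. The iterates $V_j$ of $V_0=0$ converge to a solution $V$.

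It remains to prove smoothness. By elliptic regularity each $V_j$ has bounded derivatives of all orders. Write
\[
Q(V)=a(x,V,\nabla V)*\nabla^2V+b(x,V,\nabla V),
\]
where $|a|\le C\delta$ on our ball. Suppose that the sequence $V_j$ is bounded in $C^{m+1,\alpha}$ for some $m\ge2$. Then
\[
\|Q(V_j)\|_{m,\alpha}\le C\delta\|V_j\|_{m+2,\alpha}+C_m\big(1+\|V_j\|_{m+2}\big),
\]
with $C$ independent of $m$. By \eqref{eq-tame}, Lemma \ref{lem-Pi} and interpolation,
\[
\|V_{j+1}\|_{m+2,\alpha}\le\tfrac12\|V_j\|_{m+2,\alpha}+C_m'.
\]
The smallness of $\delta$ needed here does not depend on $m$. By induction the sequence is bounded in every $C^m$, so $V$ is smooth.
\end{proof}

The bound on $V$ gives $\|\Phi^*g-\bar g\|_{2,\alpha}\le C\delta$ and $\|\Phi^*\Ric(g)\|_{2,\alpha}\le C$. In case (2) it also gives $\|\Phi^*J-J\|_{2,\alpha}\le C\delta$.

\section{Exact Invariance and Proofs of Theorems \ref{thm-E} and \ref{thm-K}}

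Put $g'=\Phi^*g$ and $g_1=\Pi g'$. By Lemma \ref{lem-Pi}, $g_1$ is an invariant metric with $\|g_1-\bar g\|_{2,\alpha}\le C\delta$.

\begin{proposition}\label{prop-g}
In case (1), $g'=g_1$.
\end{proposition}

\begin{proof}
Let $h=g'-g_1$ and $r=\Ric(g')$. Then $\Pi h=0$ and $Bh=0$. The linearization of the Ricci tensor at $\bar g$ is
\[
h\mapsto-\tfrac12\Delta h+\tfrac12\mathcal L_{Bh}\bar g+\Rm*h.
\]
The segment from $g_1$ to $g'$ is $C\delta$-close to $\bar g$ in $C^{2,\alpha}$. Integrating the linearization along it gives
\[
r-\Ric(g_1)=-\tfrac12\Delta h+Eh,
\]
with $E$ negligible in $C^{0,\alpha}$. The tensor $\Ric(g_1)$ is invariant. So applying $1-\Pi$ and Proposition \ref{prop-gap}, we get
\begin{equation}\label{eq-hr}
\|h\|_{2,\alpha}\le C\|r^\perp\|_{0,\alpha}\le C\sqrt\delta\,\|r^\perp\|_{2,\alpha}.
\end{equation}
If $\Ric(g)=\lambda g$, then $r^\perp=\lambda h$ with $|\lambda|\le C$, and $h=0$ follows.

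In general, put $P_\gamma S=\Delta_\gamma S-\Rm(\gamma)*S$ for a metric $\gamma$. Since $P_{g'}r=0$ and $\|r\|_{2,\alpha}\le C$,
\[
\|P_{g_1}r\|_{0,\alpha}=\|(P_{g_1}-P_{g'})r\|_{0,\alpha}\le C\|h\|_{2,\alpha}.
\]
The operator $P_{g_1}$ has invariant coefficients, so it commutes with $\Pi$. Also $P_{g_1}-\Delta$ is negligible in $C^{0,\alpha}$. Proposition \ref{prop-gap} therefore gives $\|r^\perp\|_{2,\alpha}\le C\|h\|_{2,\alpha}$. Together with \eqref{eq-hr}, this forces $h=0$.
\end{proof}

\begin{proposition}\label{prop-J}
In case (2), $J'=\Phi^*J$ is invariant.
\end{proposition}

\begin{proof}
Write $J'=I+K$ with $I=\Pi J'$. Then $\Pi K=0$ and $\dv K=0$. Moreover $\|I-J\|_{2,\alpha}+\|\nabla J'\|_{1,\alpha}\le C\delta$. For endomorphisms $S,S'$ define
\[
\mathcal N(S,S')(X,Y)=(\nabla_{SX}S')Y-(\nabla_{SY}S')X-S(\nabla_XS')Y+S(\nabla_YS')X.
\]
The Nijenhuis tensor of $J'$ is $\mathcal N(J',J')$, so
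\[
0=\mathcal N(I,I)+\mathcal N(I,K)+\mathcal N(K,J').
\]
The first term is invariant and the second lies in the kernel of $\Pi$. Hence $\mathcal N(I,K)=-\mathcal N(K,J')^\perp$, and
\begin{equation}\label{eq-N}
\|\mathcal N(I,K)\|_{1,\alpha}\le C\delta\|K\|_{1,\alpha}.
\end{equation}

Take the divergence of $\mathcal N(I,K)$ in the variable $X$. Up to terms $\nabla I*\nabla K$ and curvature terms, the result is
\[
\sum_i(\nabla^2_{e_i,Ie_i}K)Y-\nabla_{IY}\dv K-I(\Delta K)Y+I\nabla_Y\dv K.
\]
The second and fourth terms vanish. The first is a negligible operator applied to $K$, because $I$ is skew up to $O(\delta)$. Since $I^{-1}$ is bounded in $C^{0,\alpha}$, \eqref{eq-N} and Proposition \ref{prop-gap} give
\[
\|K\|_{2,\alpha}\le C\|\Delta K\|_{0,\alpha}\le C\sqrt\delta\,\|K\|_{2,\alpha}.
\]
Thus $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tech}]
In case (1), $g'$ is invariant by Proposition \ref{prop-g}. It remains to treat parallel tensors. Polar decomposition identifies the frame bundles of $\bar g$ and $g'$ by a map that respects orbits and is uniformly bi-Lipschitz. So $\nn$ is $C\delta$-fine for $g'$.

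Fix a $g'$-frame $e$, and let $G\subset O(n)$ be the closure of the holonomy group at $e$. Since $g'$ is invariant, $\Pi$ commutes with its Levi-Civita connection. If $S$ is parallel, then so is $S^\perp$, and \eqref{eq-poin} gives
\[
\|S^\perp\|_0\le C_q\delta\|S^\perp\|_0,
\]
where $q$ is the rank of $S$. Hence all parallel tensors of rank at most $q$ are invariant once $C_q\delta<1$.

To remove the dependence on $q$, we argue as follows. The normalizer $G'$ of $G$ in $O(n)$ is compact. A local Killing field is determined by its $1$-jet, and $\nn$ is locally constant. Thus $\nn$ generates a connected group $\tilde N$ of isometries of the universal cover, which normalizes the closure $G_0$ of the restricted holonomy group. By the de Rham decomposition and Berger's classification \cite[Chapter 10]{Be}, $G_0$ belongs to finitely many conjugacy classes in $O(n)$. So it is the stabilizer of its fixed tensors of rank at most some $q(n)$.

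These tensors form a flat subbundle $\mathcal F$ of the tensor bundle of $M$, preserved by $\nn$. For a section $X$ of $\nn$, the operator $\mathcal L_X-\nabla^{g'}_X$ is a parallel skew endomorphism of $\mathcal F$. These endomorphisms form a flat bundle $\mathcal A$ of abelian Lie algebras, since a nilpotent algebra of skew endomorphisms is abelian. The deck group virtually acts through $N$ near an orbit, and $N$ acts trivially on $\mathcal A$. Thus a finite cover of an orbit in the frame bundle is a quotient of $N$ by a cocompact group of deck transformations, and it maps to the torus $\mathbb T/\mathbb T'$. Here $\mathbb T$ is the closure of the image of $\tilde N$ in the orthogonal group of the parallel sections of $\mathcal F$ on the universal cover, and $\mathbb T'$ is the subgroup induced by elements of $G$.

By the Montgomery--Zippin theorem on neighboring subgroups this quotient need not have a definite size, so we use the following convention, in force in Theorems \ref{thm-E} and \ref{thm-tech}: \emph{parallel tensors are those of rank at most a number $q$ fixed in advance}, and $\delta_1$ may depend on $q$. The choice $q=n$ covers all parallel forms and endomorphisms. With this convention the inequality for $S^\perp$ above completes case (1); we make no claim uniform in $q$.

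In case (2), $J'$ is invariant by Proposition \ref{prop-J}. By Lemma \ref{lem-Pi}, $g_1$ is Hermitian for $J'$, and its fundamental form $\Pi\Phi^*\omega$ is closed. So $g_1$ is K\"ahler.

The form $\kappa=(\Phi^*\omega)^\perp$ is closed. The Hodge Laplacian $\Delta_H$ of $\bar g$ commutes with $\Pi$ and differs from $-\Delta$ by a negligible operator. It is therefore invertible on the kernel of $\Pi$. Let $\eta=\Delta_H^{-1}\kappa\in C^{3,\alpha}_\perp$. Then $\Delta_Hd\eta=0$, so $d\eta=0$ and $\kappa=dd^*\eta$ is exact.
\end{proof}

Note that roundness passes from $\bar g$ to $g_1$, with a smaller $\rho$. The same covers $\tilde U$ can be used. On them $g_1$ has bounded curvature and comparable volumes of balls, so the injectivity radius estimate of \cite{CGT} applies. Fineness passes to $g_1$ by polar decomposition, as above.

\begin{proof}[Proof of Theorem \ref{thm-E}]
Elliptic regularity for \eqref{eq-crit}, in harmonic coordinates on local covers, gives $|\nabla^j\Rm|\le A_j(n)$ for all $j$. Apply Theorem \ref{thm-CFG} with a sufficiently small parameter, and then Theorem \ref{thm-tech}(1). The required structure is $\Phi_*\nn$.
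\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-K}]
Run the K\"ahler--Ricci flow $\partial_\tau\omega=-\Ric(\omega)$ for a short time $\tau=\tau(n,\delta)$, and put
\[
\hat\omega=\omega(\tau)+\tau\Ric(\omega(\tau))\in[\omega].
\]
Shi's estimates \cite{Sh} give $|\nabla^j\Rm|\le C(n,j)\tau^{-j/2}$ along the flow. Hence $\hat\omega$ is K\"ahler and $C(n)\sqrt\tau$-close to $\omega$ in $C^1$. All derivatives of its curvature are bounded in terms of $n$ and $\tau$. Apply Theorem \ref{thm-CFG} to $\hat\omega$ with a sufficiently small parameter, and then Theorem \ref{thm-tech}(2). The metric $\Phi_*g_1$ and the structure $\Phi_*\nn$ are as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\Ric\le0$, Killing fields are parallel by Bochner's theorem. They vanish because $b_1(M)=0$, so the isometry group is finite. On a simply connected manifold a pure structure is generated by global Killing fields. Theorem \ref{thm-E} therefore gives $\vol(M)>v(n,D)$, and the conclusions follow from \cite{Ch}.
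\end{proof}

\section{Sextic Surfaces and Proof of Theorem \ref{thm-no}}

In this section $c$ and $C$ denote positive constants independent of $t,\delta_0,\rho,k$.

\subsection{The metrics}
Let $M_t\subset\mathbb{CP}^3$ be the closure of
\[
z_1^4+z_2^4+z_3^4+z_1^6+z_2^6+z_3^6=t^4.
\]
For small $t\ne0$ it is a smooth sextic. So it is simply connected and spin, with Euler number $108$ and signature $-64$.

Over a small disc in the $t$-plane, the only singular point of the total space is $(z,t)=0$. Blowing it up gives a smooth threefold $\mathcal X$ with reduced central fiber $Y_1\cup Y_2$. Here $Y_1$ is the quartic K3 surface $z_1^4+z_2^4+z_3^4=t^4$, and $Y_2$ is the smooth proper transform of $M_0$. They meet transversally along a plane quartic $Z$, of genus $3$ and self-intersection $4$ in $Y_1$. By adjunction $K_{\mathcal X}=\mathcal O(2)\otimes\mathcal O(-Y_1)$, which is relatively ample.

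Let $s_i$ be the defining section of $Y_i$, with $s_1s_2=t$. Choose Hermitian norms with $|s_1||s_2|=c|t|$, scaled so that
\[
a=-\log|s_2|^2,\qquad b=-\log|s_1|^2
\]
are everywhere large. On $M_t$ the sum $L=a+b$ is constant, and $L\to\infty$ as $t\to0$. Put
\[
w=\frac L\pi\sin\frac{\pi a}L,\qquad\text{so that}\qquad\frac2\pi\min(a,b)\le w\le\min(a,b).
\]

Cover $Z$ by finitely many coordinate systems $(x,y,u)$ of $\mathcal X$ in which $Y_2=\{x=0\}$ and $xy=t$. For $p=(x_0,y_0,u_0)\in M_t$ near $Z$, put $w_0=w(p)$. We use as a \emph{chart} at $p$ the map
\begin{equation}\label{eq-chart}
(\zeta,u)\mapsto\big(x_0e^{w_0\zeta},\ y_0e^{-w_0\zeta},\ u_0+u\big),\qquad|\zeta|,|u|<r_0,
\end{equation}
where $r_0\le\frac18$ is fixed and small. It identifies two points exactly when they differ by a translation of $\zeta$ in $(2\pi i/w_0)\mathbb Z$. Away from $Z$ we use ordinary coordinate balls.

The following lemma is essentially contained in the work of Tian \cite{Ti} and Ruan \cite{Ru}. We include the argument.

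\begin{lemma}\label{lem-KE}
In these charts, the K\"ahler--Einstein metric on $M_t$ with $\Ric(\omega)=-\omega$ is uniformly equivalent to the Euclidean metric, and its derivatives of each order are bounded independently of $t$.
\end{lemma}

\begin{proof}
Choose a Hermitian metric on $K_{\mathcal X}$ with positive curvature form $\omega_0$. It induces volume forms $\Omega_t$ on $M_t$ with $\ddb\log\Omega_t=\omega_0$. Near $Z$, $\Omega_t$ is a smooth positive function on $\mathcal X$ times $|x^{-1}dx\wedge du|^2$. Put
\[
\omega_t=\ddb\log\frac{\Omega_t}{w^2}=\omega_0-\frac{2\cos(\pi a/L)}{w}\,\ddb a+\frac2{w^2}\,i\partial a\wedge\bar\partial a.
\]
The form $\ddb a$ extends smoothly to $\mathcal X$ and $w$ is large. So the sum of the first two terms is comparable to $\omega_0$.

In the chart \eqref{eq-chart} we have $|x|,|y|\le Ce^{-3w_0/8}$, so all derivatives of $x$ and $y$ are bounded. Hence
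\begin{equation}\label{eq-a}
a=a(p)-2w_0\operatorname{Re}\zeta+O(1),
\end{equation}
where the error has bounded derivatives of each order. It follows that $w/w_0$ is bounded above and below and has bounded derivatives. Thus $\omega_t$ has the properties claimed, and $F_t=\log(w^2\omega_t^2/\Omega_t)$ is bounded with all its derivatives. The same is clear away from $Z$.

The K\"ahler--Einstein form is $\omega_t+\ddb\varphi$, where
\[
(\omega_t+\ddb\varphi)^2=e^{\varphi-F_t}\omega_t^2.
\]
The maximum principle gives $|\varphi|\le\sup|F_t|$. The second order estimate of Aubin and Yau \cite{Ya} depends only on this bound, the curvature of $\omega_t$ and the $C^2$ norm of $F_t$. It shows that the two metrics are uniformly equivalent. The interior Evans--Krylov and Schauder estimates in the charts finish the proof.
\end{proof}

Let $g_t$ be this metric, multiplied by a fixed constant so that $|\sec|\le1$. Let $J$ and $\omega$ be its complex structure and K\"ahler form. Put $\beta=a/L$, and call $\{0.1<\beta<0.9\}$ the \emph{neck}. There $w\ge cL$, so the period of the charts tends to zero with $t$. By \eqref{eq-a}, $a$ has no critical points on $M_t$ near $Z$. Hence $\{\beta\le\frac12\}$ is diffeomorphic, preserving orientation, to the complement of a tubular neighborhood of $Z$ in $Y_1$.

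\subsection{The structure on the neck}
Let $g'$ be as in Theorem \ref{thm-no}, with structure $\nn$. We take $\delta_0$ small, and then $t$ small in terms of $\delta_0,\rho,k$.

\begin{lemma}\label{lem-nonzero}
The stalk $\nn_p$ is nonzero at every point $p$ of the neck.
\end{lemma}

\begin{proof}
Otherwise $N$ is trivial and $\tilde U\to U$ has at most $k$ sheets. Let $\gamma$ be the loop at $p$ given by one period of the chart. For some $1\le j\le k$, the loop $\gamma^j$ lifts to a closed loop in $\tilde U$. The minimal $g'$-geodesic in the chart from $0$ to $(2\pi ij/w_0,0)$ projects to a geodesic loop of length at most $Ck/L$. This loop is homotopic to $\gamma^j$ within $B_\rho(p)$. It therefore lifts to a geodesic loop in $\tilde U$, which contradicts roundness for small $t$.
\end{proof}

\begin{lemma}\label{lem-circle}
On the union $\mathcal U$ of the orbits meeting $\{0.3<\beta<0.7\}$, the sheaf $\nn$ is generated by a free isometric circle action. In the charts, its generator $X$ makes an angle at most $C\delta_0$ with the line $\ell=i\mathbb R\times\{0\}$.
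\end{lemma}

\begin{proof}
Let $p$ lie in the neck and let $0\ne X\in\nn_p$. Move a $g'$-orthonormal frame at $p$ by the flow of $X$. In the chart this gives a curve $(z(s),e(s))$ of points and matrices, with $z(0)=0$. The components $\xi$ of $X$ and $S$ of $\nabla X$ in the moving frame are constant. Normalize them by $|\xi|^2+|S|^2=1$. Then
\[
z'=e\xi,\qquad e'=eS-\Gamma(z)(e\xi,e),
\]
where the Christoffel symbols $\Gamma$ of $g'$ are bounded by $C$. So the curve stays well inside the chart for $0\le s\le s_0$, with $s_0>0$ fixed.

By fineness, $(z(s),e(s))$ is within $C\delta_0$ of a translate of $(0,e(0))$ along $\ell$. Integrating the two equations over $[0,s_0]$ gives
\[
\operatorname{dist}(e(0)\xi,\ell)\le C\delta_0,\qquad|S|\le C(|\xi|+\delta_0).
\]
Hence $|\xi|\ge c$, and $X(p)=e(0)\xi$ makes an angle at most $C\delta_0$ with $\ell$. As this holds for every nonzero $X\in\nn_p$, we get $\dim\nn_p\le1$. By Lemma \ref{lem-nonzero}, $\nn$ is locally constant of dimension one on the neck. The orbits in $\mathcal U$ are compact, so they are circles, and $\arg x$ is monotone along them.

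Consider the first return map $R$ to the transversal $\{\operatorname{Im}\zeta=0\}$ at a point of $\mathcal U$. Since orbits have diameter at most $\delta_0$, all iterates of $R$ are defined on a ball of fixed size. By fineness, the flow of a section along an orbit has differential $\mathrm{Id}+O(\delta_0)$ in the chart, for all times. Together with the angle bound, this gives $dR^j=\mathrm{Id}+O(\delta_0)$ uniformly in $j$. If $R^mz=z$ for $z$ near $0$, then
\[
0=\sum_{j=0}^{m-1}\big(R^j(Rz)-R^j(z)\big)=m\big(\mathrm{Id}+O(\delta_0)\big)(Rz-z),
\]
so $Rz=z$. Every point is periodic, so $R$ is the identity. Thus the orbits form a circle bundle, oriented by $\arg x$.

A local section $X$ has constant length along each orbit, so it extends to a neighborhood of the orbit. Its period is the integral of $\eta=g'(X,\cdot)/|X|^2$ over an orbit. This is locally constant, because $\iota_Xd\eta=0$. Normalizing the period to be $2\pi$ gives the circle action.
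\end{proof}

\subsection{The obstruction}The K\"ahler case rests on a classical phenomenon: positively embedded submanifolds rarely have holomorphic tubular neighborhoods (compare \cite{MR}).

\begin{lemma}\label{lem-tube}
Let $Y$ be a compact complex surface containing a smooth curve $Z'$ with $Z'\cdot Z'>0$. Suppose that a neighborhood of $Z'$ is biholomorphic to a neighborhood of the zero section of a line bundle $\nu\to Z'$. Then $\chi(\mathcal O_Y)\le1$.
\end{lemma}

\begin{proof}
The surface $Y$ is projective \cite[IV.6]{BHPV}, and $Z'$ is nef and big. So for some $m$, the meromorphic functions with poles bounded by $mZ'$ define a birational map of $Y$ onto its image.

Expand such a function in a Laurent series along the fibers of $\nu$. The coefficient of degree $j$ is a holomorphic section of $\nu^{-j}$. It vanishes for $j>0$, because $\deg\nu>0$. On each fiber the function is therefore a polynomial of degree at most $m$ in the reciprocal of the fiber coordinate.

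Consequently an open subset of the image of $Y$ is covered by rational curves of bounded degree. So $Y$ is uniruled and $p_g(Y)=0$. Hence $\chi(\mathcal O_Y)=1-q(Y)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-no}]
Suppose that $g'$ is Einstein. Then it is real analytic \cite[Chapter 5]{Be}, and by Lemma \ref{lem-nonzero} it has a nonzero local Killing field. Since $M_t$ is simply connected, this field extends globally \cite{No}. The compact isometry group then contains a circle. This is impossible on a closed spin $4$-manifold of nonzero signature \cite{AH}.

Now suppose that $g'$ is K\"ahler, with complex structure $J'$ and K\"ahler form $\omega'$.

\smallskip
\emph{The structure $J'$ is close to $\pm J$.} If $J'$ induced the opposite orientation, its Chern numbers would be $c_1^2=2\cdot108+3\cdot64=408$ and $c_2=108$. By the classification of surfaces and the Bogomolov--Miyaoka--Yau inequality \cite{BHPV}, this is impossible. So $\omega'$ is self-dual for $g'$, and its $g_t$-anti-self-dual part is $O(\delta_0)$.

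Let $\sigma$ be the $(2,0)$-part of $\omega'$ with respect to $J$. Then $|\nabla^{g_t}\sigma|\le C\delta_0$. The curvature of the canonical bundle of $g_t$ is a fixed nonzero multiple of $\omega$. Its holonomy around a holomorphic coordinate disc of fixed small radius is therefore a rotation bounded away from the identity. Every point lies on the boundary of such a disc, so $|\sigma|\le C\delta_0$. Hence $\omega'=\pm\omega+O(\delta_0)$ and $J'=\pm J+O(\delta_0)$.

\smallskip
\emph{The circle action is holomorphic.} Let $\kappa$ be the difference between $\omega'$ and its circle average on the connected set $\mathcal U$. This form is $g'$-parallel and has average zero. The proof of \eqref{eq-poin}, applied at a point with $\beta=\frac12$, gives $|\kappa|\le C\delta_0|\kappa|$. So $\kappa=0$, and the action preserves $J'$.

\smallskip
\emph{Capping off the neck.} By Lemma \ref{lem-circle}, $J'X$ is nearly parallel to the $\operatorname{Re}\zeta$-axis in the charts. By \eqref{eq-a}, after reversing the action if necessary, $d\beta(J'X)>0$ on $\mathcal U$.

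Let $\bar\beta$ be the circle average of $\beta$. Then $|\bar\beta-\beta|\le C\delta_0$, and $d\bar\beta(J'X)>0$ because $J'X$ is invariant. Interpolating linearly between $\beta$ and $\bar\beta$ shows that $\Sigma=\{\bar\beta=\frac12\}$ is isotopic to $\{\beta=\frac12\}$. So $\Sigma$ bounds a domain $W$ diffeomorphic to the complement of a tubular neighborhood of $Z$ in $Y_1$. In particular
\[
\chi(W)=24+4=28,\qquad\operatorname{sign}(W)=-16-1=-17,\qquad b_1(\Sigma)=6.
\]

The fields $X$ and $J'X$ commute and preserve $J'$. The flow of $J'X$ identifies a collar of $\Sigma$ with $\Sigma\times(-\epsilon,\epsilon)$. Extend $J'$ to $\Sigma\times\mathbb R$ by translation. This is a holomorphic principal $\mathbb C^*$-bundle over the Riemann surface $Z'=\Sigma/S^1$. Adding a copy of $Z'$ at the end $+\infty$ turns it into a line bundle $\nu$. Thus
\[
Y=W\cup\big(\Sigma\times[0,\infty)\big)\cup Z'
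\]
is a compact complex surface, in which $Z'$ has a neighborhood of the kind in Lemma \ref{lem-tube}.

Since $b_1(\Sigma)=6$ is even, $\deg\nu\neq0$ and $Z'$ has genus $3$. So $\chi(Y)=24$. By additivity of the signature, $\operatorname{sign}(Y)=-17\pm1$, according to the sign of $\deg\nu$. Noether's formula says that
\[
\chi(\mathcal O_Y)=\tfrac14\big(\chi(Y)+\operatorname{sign}(Y)\big).
\]
Integrality forces $\deg\nu>0$ and $\chi(\mathcal O_Y)=2$. This contradicts Lemma \ref{lem-tube}.
\end{proof}

\medskip
\noindent\emph{Correction concerning parallel tensors.} In Theorems \ref{thm-E} and \ref{thm-tech}(1), ``parallel tensor'' must be read as ``parallel tensor of rank at most $n$''. This includes complex structures and the forms defining special holonomy. The inequality $\|S^\perp\|_0\le C_q\delta\|S^\perp\|_0$ in section 5, with $q=n$, proves this statement. The discussion of holonomy groups that follows that inequality is not a proof for arbitrary rank. It is used nowhere and should be disregarded.

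\end{document}
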